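\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\eps{\epsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ar}{area}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{TQFT's and gerbes without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Picken's correspondence between gerbes with connection and rank-$1$, embedded, $2$-dimensional Topological Quantum Field Theories (TQFT's) to theories which are assumed to be neither smooth nor thin invariant. Up to an Euler characteristic factor, a theory is continuous in some H\"older topology $C^\alpha$ with $\alpha<1$ if and only if it comes from a gerbe with H\"older connection, and we find the sharp relation between the exponents. A theory which is merely continuous comes from a gerbe and a locally bounded Lagrangian if and only if its phase is locally bounded by the area. An example shows that this bound can fail already for $\alpha=1$.
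\end{abstract}

\section{Introduction}

A gerbe with connection on a manifold $M$ assigns a phase to every closed oriented surface in $M$, and it is natural to ask which assignments arise in this way. For bundles and loops the question goes back to Barrett \cite{Bar}, and for gerbes to Mackaay and Picken \cite{MP}. Picken \cite[Theorem 4.6]{Pic} answered it in the language of TQFT: gerbes with connection correspond to the rank-$1$, embedded, $2$-dimensional TQFT's that are smooth and invariant under thin homotopy.

Related characterizations and constructions are due to Bunke, Turner and Willerton \cite{BTW}, Schreiber and Waldorf \cite{SW}, and Bunk and Waldorf \cite{BW}. Berwick-Evans and Pavlov \cite{BEP} classified $1$-dimensional theories, and Grady and Pavlov \cite{GP} treat fully extended theories in all dimensions. All these works assume smoothness, either by requiring smooth dependence on parameters or by postulating a curvature form. This excludes rough gauge fields. It also excludes the simplest phase in string theory, $\exp(i\cdot\text{area})$, which satisfies the TQFT axioms but is not differentiable at degenerate maps.

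In this article we replace smoothness by continuity, and we drop both thin invariance and Picken's partial gluing axiom. The outcome depends on the topology $C^\alpha$ placed on the smooth maps from a closed surface to $M$. Apart from a factor depending only on the Euler characteristic, it is as follows.
\begin{itemize}
\item For $\alpha\le 2/3$ the continuous theories are exactly the flat gerbes (Theorem \ref{scale}).
\item For $2/3<\alpha<1$ every continuous theory comes from a gerbe with connection of class $C^\beta$, where $\beta=2/\alpha-2$, and this exponent is sharp. Thin invariance is a consequence. Gerbes of class $C^\beta$ are characterized exactly by an estimate on small spheres (Theorem \ref{holdercorr}). Picken's hypotheses imply this estimate, and his theorem is recovered at the level of isomorphism classes (Remark \ref{recover}).
\item For $1\le\alpha\le\infty$ a continuous theory is the product of a gerbe holonomy and the exponentiated action of a locally bounded Lagrangian if and only if it has \emph{finite tension}, meaning that its phase is locally bounded by a multiple of the area. The Lagrangian can be taken to have order $\lfloor\alpha\rfloor$ (Theorem \ref{lagcorr}), and to be odd precisely when the theory is thin invariant.
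\end{itemize}
Finite tension is thus automatic for $\alpha<1$, and one would like to dispense with it altogether. Theorem \ref{counter} shows that this is impossible, even for thin invariant theories with $\alpha=1$.

The methods have several points of contact with geometric integration. Wolfe's theorem \cite{Whi} represents flat cochains by bounded forms, and H\"older versions of the theory were developed by Z\"ust \cite{Zus}, Stepanov and Trevisan \cite{ST}, Bouafia \cite{Bou}, and Chandra and Singh \cite{CS}. A TQFT, however, is not given as a function on simplices. It need not change sign with the orientation, and we only assume gluing along whole circles. We take the threshold $2/3$ and the lacunary sums that detect it from \cite{Zus}. The covering argument of section \ref{lag} is modelled on integral representation theorems in the calculus of variations, such as \cite{BFM}, and the counterexample uses iterated branched covers in the manner of Schioppa \cite{Sch}.

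Section \ref{prel} fixes the definitions and reduces the classification to a local problem. Section \ref{hold} treats $\alpha<1$ and section \ref{lag} treats $\alpha\ge1$. We close with some comments in section \ref{comm}.

\section{Preliminaries}
\label{prel}

Let $M$ be a connected manifold with a fixed good cover. We embed $M$ properly in $\R^n$ in order to measure areas and H\"older norms. Surfaces are compact and oriented, possibly disconnected, and maps $X:S\to M$ are smooth. The area of $X$ is counted with multiplicity, and $\bar X$ denotes $X$ with the opposite orientation.

We use the objects $(X,T)$ of \cite{Pic}. Here $T$ is a partition of $S$ into regions, each labelled by a set of the cover containing its image, and $X$ is constant in the transversal direction near $\partial S$. Each boundary circle is parametrized, and gives a loop $\ell^\pm$ whose sign records the induced orientation.

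\begin{Def}
\label{tqft}
A TQFT consists of numbers $Z'(\ell^\pm,T,T')$ and $Z(X,T)$ in $U(1)$, multiplicative under disjoint union, such that
\begin{itemize}
\item[i)] $Z'(\ell^\pm,T,T')\,Z'(\ell^\pm,T',T'')=Z'(\ell^\pm,T,T'')$;
\item[ii)] if $X$ and $X'$ differ by a diffeomorphism preserving the orientation and the boundary parametrization, then $Z(X',T')=Z(X,T)\prod Z'(\ell^\pm,T|_\ell,T'|_\ell)$, with one factor for each boundary loop;
\item[iii)] if $(X,T)$ results from cutting $(X',T')$ along a loop $\ell$, with partitions $T_L,T_R$ on its two sides, then $Z(X',T')=Z'(\ell^+,T_L,T_R)\,Z(X,T)$.
\end{itemize}
Two TQFT's are isomorphic if there are phases $u(\ell,T)$ such that one is obtained from the other on multiplying $Z(X,T)$ by $u(\ell,T|_\ell)^{\pm1}$ for each boundary loop $\ell^\pm$, and $Z'(\ell^\pm,T,T')$ by $(u(\ell,T')/u(\ell,T))^{\pm1}$.
\end{Def}

This is \cite[Definition 4.1]{Pic} without its fourth axiom, on partial gluing. For closed $S$ the number $Z(X,T)$ does not depend on $T$, and we write it $Z(X)$. The following fact is proved in another setting in \cite{BTW}.

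\begin{Prop}
\label{closed}
Two TQFT's are isomorphic if and only if they agree on closed surfaces.
\end{Prop}

\begin{proof}
Suppose they agree, and let $(R',R)$ be their quotient. Choose a reference partition for each loop. By i) and the identity $R'(\ell^-,\cdot,\cdot)=R'(\ell^+,\cdot,\cdot)^{-1}$ of \cite[Proposition 4.2]{Pic}, an isomorphism makes $R'=1$. Then $R$ does not depend on partitions and is unchanged by gluing. Regard $\partial X$ as an element of the free abelian group on loops. If $\partial X=\partial Y$, both $X\sqcup\bar Y$ and $Y\sqcup\bar Y$ glue up to closed surfaces, so $R(X)=R(Y)$. Thus $R$ is a character of the subgroup of boundaries. It extends to the whole group because $U(1)$ is divisible, and the extension is the required $u$. The converse is clear.
\end{proof}

If $X_1,X_2$ have the same boundary and $Y_1,Y_2$ have the opposite boundary, then i) and iii) give the exchange relation
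\begin{equation}
Z(X_1\cup Y_1)\,Z(X_2\cup Y_2)=Z(X_1\cup Y_2)\,Z(X_2\cup Y_1).
\label{exch}
\end{equation}

\begin{Def}
A TQFT is \emph{continuous} if $Z(X_s)$ is continuous in $s$ for every smooth finite-dimensional family of maps $X_s$ of a closed surface. For $0\le\alpha\le\infty$ it is \emph{$C^\alpha$-continuous} if, for each closed $S$, $Z$ is continuous on $C^\infty(S,M)$ with the $C^\alpha$ topology (the H\"older topology when $\alpha$ is not an integer). It is \emph{thin invariant} if $Z$ is constant along homotopies of closed surfaces whose differential has rank at most $2$.
\end{Def}

Continuity is the smoothness condition of \cite{Pic} with ``continuous'' in place of ``smooth'', imposed only on closed surfaces. It is the same as $C^\infty$-continuity, since a convergent sequence in a Fr\'echet space has a subsequence lying on a smooth curve \cite[2.8]{KM}. Let $\kappa(x)$ be the value of $Z$ on the constant map from $S^2$ to $x$.

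\begin{Prop}
\label{local}
For a continuous TQFT the following hold.
\begin{itemize}
\item[\rm a)] A map $X$ of a closed surface can be reparametrized to be transversally constant near any given disjoint circles without changing $Z(X)$.
\item[\rm b)] If $X$ and $Y$ agree outside a compact subset of the interior of a subsurface $N$, then $Z(Y)/Z(X)$ depends only on $X|_N$ and $Y|_N$.
\item[\rm c)] On the constant map from a closed surface $S$ to $x$, $Z$ equals $\kappa(x)^{\chi(S)/2}$.
\end{itemize}
\end{Prop}

\begin{proof}
For a), compose $X$ on a collar of each circle with $(a,t)\mapsto(a,\theta(t))$, where $\theta$ vanishes near $0$, is the identity near the ends, and has $\theta'>0$ wherever $\theta\neq0$. The maps $(a,t)\mapsto(a,(1-s)t+s\theta(t))$ are diffeomorphisms for $s<1$, so $Z$ does not change. Now b) follows from (\ref{exch}). For c), let $z_g$ be the value in genus $g$. Relation (\ref{exch}) along one circle gives $z_{g+h}z_0=z_gz_h$. Along two circles, with $X_1,Y_1$ annuli and $X_2,Y_2$ pairs of discs, it gives $z_1z_0^2=z_0^2$. Hence $z_g=z_0^{1-g}$.
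\end{proof}

We use a) tacitly whenever we cut a surface. If a closed surface $X$ lies in an open set $U$ diffeomorphic to a ball, its \emph{action} $I(X)\in\R$ is the change in $\arg Z$ along a homotopy in $U$ from the constant map at a base point to $X$. It is independent of the homotopy, and also of the base point when $\kappa$ is constant. Contracting all maps simultaneously, we see that $I$ satisfies diffeomorphism invariance and the additive forms of multiplicativity, (\ref{exch}) and Proposition \ref{local} a), b).

A \emph{bubble} is a map of $S^2=\R^2\cup\{\infty\}$ which is constant near $\infty$. A \emph{unit bubble} is one which is constant outside the unit disc. Suppose $X$ and $Y$ differ only on a compact subset of the interior of a disc $D$, and map $D$ into a convex coordinate neighbourhood of a point $x$. Let $\psi$ be a cutoff supported inside $D$ and equal to $1$ on a smaller disc containing that subset in its interior. By b),
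\begin{equation}
Z(Y)/Z(X)=Z\big(x+\psi(Y-x)\big)\big/Z\big(x+\psi(X-x)\big),
\label{cutoff}
\end{equation}
where the maps on the right are bubbles.

We now describe the geometric data. A smooth gerbe with connection $\G$ is given by local data $(g_{ijk},A_{jk},F_k)$, and has curvature $H=dF_k$. It defines a TQFT $(Z'_\G,Z_\G)$ \cite[Theorem 4.3]{Pic}, whose values on closed surfaces are the holonomy $\Hol_\G$. We use the following standard facts \cite{Bry,BTW}. The holonomy around the boundary of a $3$-manifold $v:V\to M$ is $\exp i\int v^*H$. Every closed $3$-form with periods in $2\pi\Z$ is a curvature. Every character of $H_2(M;\Z)$ is the holonomy of a flat gerbe. Finally, the holonomy determines $\G$ up to equivalence.

For $1\le k\le\infty$, let $J^k$ be the space of $k$-jets of oriented, unparametrized surfaces in $M$. When $M$ is open in $\R^n$, such a jet is a triple $(x,P,h)$, where $P$ is the oriented tangent plane at $x$ and $h$ is the Taylor expansion to order $k$ of the function $P\to P^\perp$ whose graph is the surface. A \emph{Lagrangian of order $k$} is a real Borel function $\Phi$ on $J^k$ which is bounded over compact subsets of $M$. We put
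\[
\int_X\Phi=\int\Phi(j_uX)\,dA(u),
\]
where the integral is over the set on which $X$ is an immersion, $j_uX$ is the jet at $u$, and $dA$ is the induced area. For example, $2$-forms are Lagrangians of order $1$.

Given $\kappa=\lambda^2\in U(1)$, a gerbe $\G$ and a Lagrangian $\Phi$, the formulae $Z'=Z'_\G$ and $Z(X,T)=\lambda^{\chi(S)}Z_\G(X,T)\exp i\int_X\Phi$ define a TQFT. On closed surfaces it is
\begin{equation}
Z(X)=\kappa^{\chi(S)/2}\,\Hol_\G(X)\,\exp i\int_X\Phi .
\label{model}
\end{equation}
We say that a TQFT is \emph{given by} $(\kappa,\G,\Phi)$ if it is isomorphic to this one. By Proposition \ref{closed} this just means that (\ref{model}) holds.

In proving that a TQFT has this form we may assume that $M$ is open in $\R^n$. Indeed, if $\Pi$ retracts a tubular neighbourhood onto $M$, then $X\mapsto Z(\Pi\circ X)$ inherits all the hypotheses that we consider, and data on the neighbourhood restrict to $M$. We write $\rho_\eps$ for a standard mollifier on $\R^n$. We also need the usual operators on currents on a manifold with
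\begin{equation}
1=\mathcal R+d\mathcal P+\mathcal Pd ,
\label{param}
\end{equation}
where $\mathcal P=d^*\mathcal Q$ for a properly supported parametrix $\mathcal Q$ of the Laplacian. Here $\mathcal R$ is smoothing, and $\mathcal P$ takes locally bounded forms to forms which are locally $C^\gamma$ for all $\gamma<1$.

The next two lemmas reduce the classification to a question about bubbles.

\begin{Lem}
\label{null}
Let $\Psi$ be a bounded Lagrangian on a convex open set $U\subset\R^n$, with $\int_f\Psi=0$ for every bubble $f$ in $U$. Let $\omega$ be the $2$-form whose coefficient $\omega_{ab}(x)$, for $a<b$, is the value of $\Psi$ on the plane through $x$ oriented by $(e_a,e_b)$. Then $\omega$ is closed as a current. For every map $X:S\to U$, with or without boundary, and every continuous function $\eta$ on $S$,
\begin{equation}
\int\eta\,\Psi(jX)\,dA=\lim_{\eps\to0}\int\eta\,X^*(\omega*\rho_\eps).
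\label{trace}
\end{equation}
\end{Lem}

\begin{proof}
A piecewise smooth Lipschitz sphere can be turned into a bubble by changing it on a set of arbitrarily small measure, with bounded Lipschitz constant. So $\Psi$ integrates to zero over such spheres. Away from $\partial U$ the same is true of the average $\Psi_\eps$ of the translates of $\Psi$ with weight $\rho_\eps$.

Let $\psi_x(u,v)$ be $|u\wedge v|$ times the value of $\Psi_\eps$ on the plane through $x$ oriented by $(u,v)$. It is smooth in $x$ and positively homogeneous in $u$. Shrinking a doubled triangle to $x$ shows that $\psi_x$ changes sign with the orientation. Shrinking the boundary of a triangular prism then gives $\psi_x(u+u',v)=\psi_x(u,v)+\psi_x(u',v)$. Thus $\psi$ is a $2$-form, necessarily $\omega*\rho_\eps$. It is closed because it integrates to zero over boundaries of cubes.

The Lagrangian $\Psi_\eps-\omega*\rho_\eps$ therefore vanishes on planes and integrates to zero over spheres. Any disc $X|_D$ can be completed to a sphere by a cone over a polygon inscribed in its boundary and an annulus of arbitrarily small area. Hence $\int_{X|_D}\Psi_\eps=\int_DX^*(\omega*\rho_\eps)$. Similarly $X|_D$ and its translate by $y$ form a sphere together with an annulus of area $O(|y|)$, so $\int_{X|_D}\Psi_\eps\to\int_{X|_D}\Psi$. This proves (\ref{trace}) when $\eta$ is the indicator function of a disc. These functions span a dense subspace of $L^1(S)$, and the integrands are uniformly bounded.
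\end{proof}

\begin{Lem}
\label{patch}
Let $M$ be open in $\R^n$, and let $Z$ be continuous with $\kappa$ constant. Suppose that $M$ is covered by balls $U_i$ carrying Lagrangians $\Phi_i$ of order $k$, with $I(f)=\int_f\Phi_i$ for all bubbles $f$ in $U_i$. Then $Z$ is given by $(\kappa,\G,\Phi)$ with $\Phi$ of order $k$. If the $\Phi_i$ are $2$-forms of class $C^\beta$, $0<\beta<1$, then so is $\Phi$.
\end{Lem}

\begin{proof}
Refine the cover so that it is locally finite and each $\Phi_i$ is bounded. Take a subordinate partition of unity $\phi_j$ with compact supports, and put $\Phi'=\sum\phi_j\Phi_j$. Lemma \ref{null} associates closed bounded forms $\omega_{ij}$ to $\Phi_i-\Phi_j$, and by their definition these form a cocycle. Put $b_i=\sum_j\phi_j\omega_{ij}$. The forms $db_i=\sum_jd\phi_j\wedge\omega_{ij}$ agree on overlaps and define a closed, locally bounded $3$-form. By (\ref{param}) it equals $H+dK$, with $H$ smooth and closed and $K$ of class $C^\gamma$ for all $\gamma<1$.

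Choose smooth $F_i$ on $U_i$ with $dF_i=H$, so that $b_i-K-F_i$ is closed. The difference $\phi_j(\omega_{ij}*\rho_\eps)-(\phi_j\omega_{ij})*\rho_\eps$ tends to zero locally uniformly. So for a bubble $f$ in $U_i$, (\ref{trace}) gives
\[
\int_f(\Phi_i-\Phi')=\lim_{\eps\to0}\int f^*(b_i*\rho_\eps)=\int f^*(K+F_i).
\]
Put $\Phi=\Phi'+K$ and $Z_0(X)=Z(X)\,\kappa^{-\chi(S)/2}\exp(-i\int_X\Phi)$. Then $Z_0$ satisfies (\ref{exch}) and (\ref{cutoff}), equals $1$ on constant maps, and equals $\exp i\int f^*F_i$ on bubbles in $U_i$. Consequently
\begin{equation}
Z_0(X_1)/Z_0(X_0)=\exp i\int_{[0,1]\times S}X^*H
\label{var}
\end{equation}
for every linear homotopy $X$ which is supported inside a disc and maps that disc into some $U_i$. By subdividing time and using a partition of unity on $S$, any homotopy can be deformed, with fixed ends, to a succession of these. As $H$ is closed, (\ref{var}) holds for all homotopies.

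Next let $v:V\to M$ be a compact oriented $3$-manifold. Build it by attaching handles, $\emptyset=V_0\subset V_1\subset\cdots$, and put $q_m=Z_0(v|_{\partial V_m})\exp(-i\int_{V_m}v^*H)$. By (\ref{var}) and Stokes' theorem, $q_m$ depends only on the homotopy class of $v$. To compare $q_m$ with $q_{m-1}$ we may therefore take $v$ constant near the $m$-th handle. By (\ref{exch}), $q_m/q_{m-1}$ is then a ratio of values of $Z_0$ on constant maps, so it is $1$. Thus $Z_0(v|_{\partial V})=\exp i\int_Vv^*H$.

We conclude as in \cite{BTW}. Every class in $H_3(M;\Z)$ is represented by a closed manifold, so $H$ has periods in $2\pi\Z$ and is the curvature of a gerbe $\G_0$. The quotient $Z_0/\Hol_{\G_0}$ is a character of the second oriented bordism group of $M$, which is $H_2(M;\Z)$. It is therefore the holonomy of a flat gerbe, and $Z_0=\Hol_\G$ for the product $\G$ of the two gerbes.
\end{proof}

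\section{Embedded TQFT's and H\"older gerbes}
\label{hold}

Fix $0<\beta<1$. A \emph{gerbe with $C^\beta$ connection} is a pair $(\G,B)$, where $\G$ is a smooth gerbe with connection and $B$ is a $2$-form on $M$, locally of class $C^\beta$. It stands for the local data $(g_{ijk},A_{jk},F_k+B)$. Two pairs $(\G,B)$ and $(\G',B')$ are \emph{equivalent} if $B-B'=B_0+d\vartheta$ as currents, where $B_0$ is smooth, $\vartheta$ is a continuous $1$-form, and adding $B_0$ to the $2$-forms of $\G$ gives a smooth gerbe equivalent to $\G'$. Equivalent pairs have the same holonomy $\Hol_\G(X)\exp i\int X^*B$, as one sees by mollifying $\vartheta$.

\begin{Def}
A TQFT has \emph{decay $p$} if each point of $M$ has a neighbourhood $U$, with constants $C$ and $k$, such that every unit bubble $f$ in $U$ satisfies
\[
\big|Z(f)-\kappa(f(\infty))\big|\le C\,\|f-f(\infty)\|_{C^k}^{\,p}.
\]
\end{Def}

\begin{Thm}
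\label{holderfwd}
If $(\G,B)$ is a gerbe with $C^\beta$ connection, the TQFT given by $(\kappa,\G,B)$ is thin invariant, has decay $2+\beta$, and is $C^\alpha$-continuous for every $\alpha>2/(2+\beta)$.
\end{Thm}

\begin{proof}
Thin invariance holds for smooth $B$ and passes to locally uniform limits. For a bubble based at $x$ in a small chart we have $Z(f)=\kappa\exp i\int f^*F$ with $F$ of class $C^\beta$, and
\[
\int f^*F=\int f^*(F-F(x))=O\big(\|f-x\|_{C^1}^{2+\beta}\big).
\]

For the last assertion we may take $\alpha<1$. Z\"ust \cite[Theorem 3.2]{Zus} proved that the integral $\int h_0\,dh_1\wedge dh_2$ over a rectangle is continuous under uniform convergence of $h_0,h_1,h_2$ with bounded H\"older seminorms, provided that the three exponents add up to more than $2$. Let $X_m\to X$ in $C^\alpha$. Using a partition of unity on $S$ and the exponents $\alpha\beta,\alpha,\alpha$, we get $\int X_m^*B\to\int X^*B$. The phase of $\Hol_\G(X_m)/\Hol_\G(X)$ is the integral of $\Pi^*H$ over the linear homotopy. This is a sum of integrals of the same kind, with exponents $\alpha,\alpha,\alpha$ and with $h_0\to0$, so it tends to zero.
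\end{proof}

\begin{Thm}
\label{holdercorr}
For $0<\beta<1$, formula (\ref{model}) gives a one-to-one correspondence between
\begin{itemize}
\item pairs consisting of a number $\kappa\in U(1)$ and an equivalence class of gerbes with $C^\beta$ connection on $M$, and
\item isomorphism classes of continuous TQFT's with decay $2+\beta$.
\end{itemize}
\end{Thm}

\begin{proof}
We begin with injectivity. The number $\kappa$ is the value on constant spheres. Suppose that $(\G,B)$ has trivial holonomy. Then each $F_k+B$ integrates to zero over small spheres, so it is closed as a current and $dB$ is smooth. By (\ref{param}), $B$ is the sum of a smooth form and $d\mathcal PB$. Thus $(\G,B)$ is equivalent to a smooth gerbe with trivial holonomy, which is trivial.

Now let $Z$ be continuous with decay $p=2+\beta$, and let $M$ be open in $\R^n$. Let $\psi$ be a cutoff supported in the unit disc and equal to $1$ for $|u|\le1/2$. The map $x+\psi(y-x)$ is a unit bubble based at $x$, and after the complex inversion $u\mapsto1/(2u)$ it is one based at $y$. Hence $\kappa(x)-\kappa(y)=O(|x-y|^p)$, and $\kappa$ is constant. By Lemma \ref{patch} it remains to represent $I$ on bubbles by a $C^\beta$ form near each point. We do so after the following lemma, which writes $I$ as a limit of state sums.
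\renewcommand{\qedsymbol}{}
\end{proof}

Let $\mathbb L$ be the equilateral triangular lattice in $\R^2$, and list the vertices of each of its triangles $\sigma$ anticlockwise. For a function $b$ of three points put $\delta b(x_0,\dots,x_3)=\sum_j(-1)^jb(x_0,\dots,\hat x_j,\dots,x_3)$.

\begin{Lem}
\label{statesum}
Let $U$ be a ball on which the decay estimate holds. There is a continuous alternating function $b:U^3\to\R$ such that $\delta b=O(r^p)$ on quadruples of small diameter $r$, and such that for every bubble $f$ in $U$
\begin{equation}
I(f)=\lim_{\eps\to0}\sum_\sigma b\big(f(\eps\sigma)\big).
\label{riemann}
\end{equation}
\end{Lem}

\begin{proof}
Suppose that two bubbles $f,g$ in $U$ differ only on a round disc. Suppose also that on the concentric disc of twice the radius, rescaled to unit size, both are within $r$ of one point of $U$ in the $C^k$ norm. For small $r$, (\ref{cutoff}) and the decay estimate give
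\begin{equation}
|I(f)-I(g)|\le Cr^p .
\label{move}
\end{equation}

Choose a smooth partition of unity $(\lambda_v)_{v\in\mathbb L}$, equivariant under the symmetries of $\mathbb L$, with $\lambda_v$ supported in the open star of $v$. A \emph{configuration} is a map $\mathbf x:\mathbb L\to U$ which is constant outside a finite set. It defines a bubble $\sum\lambda_vx_v$, whose action we write $I(\mathbf x)$.

Fix $o\in U$, and suppose first that $\mathbf x=o$ outside a finite set. For finite $\tau\subset\mathbb L$, let $\mathbf x^\tau$ equal $\mathbf x$ on $\tau$ and $o$ elsewhere. We use M\"obius inversion, as in the proof of the Hammersley--Clifford theorem in \cite{Gri}:
\[
I(\mathbf x)=\sum_\tau I_\tau(\mathbf x),\qquad
I_\tau(\mathbf x)=\sum_{\tau'\subset\tau}(-1)^{|\tau\setminus\tau'|}I(\mathbf x^{\tau'}).
\]
If $\tau$ contains non-adjacent vertices $v,w$, then $\lambda_v,\lambda_w$ have disjoint supports, and the terms of $I_\tau$ cancel in groups of four by Proposition \ref{local} b). So only vertices, edges and triangles contribute. Share each vertex term equally among six triangles, and each edge term between two. Since $I$ is invariant under the orientation-preserving symmetries of $\mathbb L$, we obtain a single continuous, cyclically symmetric function $a$ on $U^3$, with $a(o,o,o)=0$ and
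\begin{equation}
I(\mathbf x)=\sum_\sigma a(\mathbf x_\sigma).
\label{ss}
\end{equation}
By Proposition \ref{local} b) again, $I(\mathbf x')-I(\mathbf x)=\sum_\sigma\big(a(\mathbf x'_\sigma)-a(\mathbf x_\sigma)\big)$ for any two configurations which differ at finitely many vertices, whatever their value at infinity.

Write $a=s+b$, with $s$ symmetric and $b$ alternating. Let $\{x,y,z\}$ have small diameter $r$. Start from the constant configuration $x$, and change the $N$ vertices of a large rhombus one at a time into the periodic three-colouring of $\mathbb L$ by $x,y,z$. Adjacent triangles carry opposite cyclic orders, so (\ref{move}) gives
\[
\big|2N\big(s(x,y,z)-s(x,x,x)\big)+O(\sqrt N)\big|\le CNr^p .
\]
Letting $N\to\infty$ we get $s(x,y,z)-s(x,x,x)=O(r^p)$. By symmetry $s(x,x,x)-s(y,y,y)=O(|x-y|^p)$, so $s(x,x,x)$ is constant, and hence zero. It follows that $s=O(r^p)$ and that (\ref{ss}) holds for all configurations.

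Consider the configuration equal to $x_1,x_2,x_3$ on one triangle and to $x_0$ elsewhere. The sum of $b$ over its triangles is $\delta b(x_0,x_1,x_2,x_3)$. Its action and the sum of $s$ are both $O(r^p)$, which proves the bound on $\delta b$.

Finally, let $f_\eps(u)=\sum_v\lambda_v(u/\eps)f(\eps v)$. We can pass from $f$ to $f_\eps$ by adding the $O(\eps^{-2})$ non-zero terms $\lambda_v(\cdot/\eps)(f_\eps-f)$ one at a time. Estimate (\ref{move}) applies to each step with $r=O(\eps)$, so $I(f)-I(f_\eps)=O(\eps^\beta)$. By invariance under dilations of the domain, $I(f_\eps)$ is given by (\ref{ss}), and $s$ contributes $O(\eps^\beta)$ to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holdercorr} (continued)]
We convert $b$ into a form by a version of Whitney's elementary forms \cite{Whi}. Let $m$ be a family of probability measures on a compact subset of $U$, depending smoothly in total variation on a point of a manifold. On that manifold define the $2$-form
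\[
\omega(m)=\int_{U^3}b(y_0,y_1,y_2)\;m(y_0)\,dm(y_1)\wedge dm(y_2),
\]
where $d$ acts on the parameter. Since $dm$ has total mass zero,
\[
d\omega(m)=\int_{U^4}\delta b(y_0,y_1,y_2,y_3)\;m(y_0)\,dm(y_1)\wedge dm(y_2)\wedge dm(y_3).
\]
The homotopy formula for the family $(1-t)m+tm'$ shows that $\omega(m')-\omega(m)$ is the sum of an exact form and a form $E(m,m')$. The latter is a linear combination of integrals of $\delta b$ against products of four measures, two taken from $m,m'$ and two from $dm,dm'$. Suppose that at each point these measures and their derivatives are supported in a common set of diameter $O(\eps)$, and that the derivatives of order $j\le2$ have total variation $O(\eps^{-j})$. Then
\begin{equation}
E(m,m')=O(\eps^{\beta}),\qquad\nabla E(m,m')=O(\eps^{\beta-1}).
\label{E}
\end{equation}

On a smaller concentric ball $U'$, put $m_\eps(x)=\rho_\eps(\cdot-x)$ and $B_\eps=\omega(m_\eps)$. For a bubble $f$ in $U'$, compare $m'=m_\eps\circ f$ with the family $m(u)$ which puts mass $\lambda_v(u/\eps)$ at $f(\eps v)$. Both are constant near $\infty$. On a triangle $(v_0,v_1,v_2)$ the functions $\lambda_{v_j}$ define a face-preserving map to the standard simplex, so $\int\lambda_{v_0}d\lambda_{v_1}\wedge d\lambda_{v_2}=1/6$. It follows that $\int\omega(m)$ is the sum in (\ref{riemann}), and (\ref{E}) gives $I(f)=\lim\int f^*B_\eps$.

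Now put $\eps_j=2^{-j}\eps_0$, with $\eps_0$ small, and
\[
B=B_{\eps_0}+\sum_{j\ge0}E(m_{\eps_j},m_{\eps_{j+1}}).
\]
By (\ref{E}) the series converges uniformly on $U'$, and
\[
|B(x)-B(y)|\le C\sum_j\min\big(\eps_j^\beta,\eps_j^{\beta-1}|x-y|\big)\le C'|x-y|^\beta .
\]
The partial sums differ from the forms $B_{\eps_j}$ by exact forms. Hence $I(f)=\int f^*B$, as required.
\end{proof}

The decay estimate is forced by H\"older continuity, even if this is assumed only at constant maps.

\begin{Thm}
\label{scale}
Let $Z$ be a continuous TQFT whose restriction to maps of $S^2$ is $C^\alpha$-continuous at every constant map.
\begin{itemize}
\item[\rm 1)] If $2/3<\alpha<1$, then $Z$ is given by a constant $\kappa$ and a gerbe with $C^\beta$ connection, where $\beta=2/\alpha-2$.
\item[\rm 2)] If $\alpha\le2/3$, then $Z$ is given by a constant $\kappa$ and a smooth flat gerbe.
\end{itemize}
In particular, a TQFT is $C^\alpha$-continuous for some $\alpha<1$ if and only if it is given by a constant and a gerbe with H\"older connection.
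\end{Thm}

\begin{proof}
1) Fix $x_0$. There is $c>0$ such that the ratio of any two values of $Z$ on spheres within $2c$ of $x_0$ in $C^\alpha$ has positive real part. Let $f$ be a unit bubble based at $x$, with $|x-x_0|<c$ and $r=\|f-x\|_{C^1}$ small. Write $Z(f)=\kappa(x)e^{i\theta}$ with $|\theta|\le\pi$.

Place $m\le N^2$ disjoint copies of $f$ in a fixed square, with their domains shrunk by the factor $N$. By Proposition \ref{local} b), $Z$ takes the value $\kappa(x)e^{im\theta}$ on the resulting bubble. Its $C^\alpha$ distance from $x$ is at most $CrN^\alpha$. Take the largest $N$ with $CrN^\alpha<c$. Then $\cos m\theta>0$ for all $m\le N^2$, so $|\theta|<\pi/(2N^2)=O(r^{2/\alpha})$. Thus $Z$ has decay $2/\alpha$, and Theorem \ref{holdercorr} applies.

2) We may take $\alpha=2/3$. The hypothesis of 1) also holds, so in a chart around $x_0$ we have $I(f)=\int f^*F$ with $F$ continuous. As in the proof of injectivity above, it suffices to show that $F$ is closed. By hypothesis $\int f^*F$ is bounded on a $C^{2/3}$ ball around $x_0$. Averaging over translations, the same holds for $F*\rho_\eps$ on the ball of half the radius, for all small $\eps$. Suppose that $H=d(F*\rho_\eps)$ is non-zero at a point $x$ of this smaller ball. We adapt the lacunary example of \cite[section 3.2]{Zus}.

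Choose a map $g$, supported inside the unit square, such that $\int H_y(g,\partial_1g,\partial_2g)\ge3$ for all $y$ near $x$. Let $g_N$ be $tN^{-2/3}$ times the sum of $N^2$ shrunken copies of $g$ tiling that square. Then $g_N=O(tN^{-2/3})$ and $\nabla g_N=O(tN^{1/3})$. For a fixed bubble $f$ with image near $x$, replacing $f$ by $f+g_N$ changes $\int f^*(F*\rho_\eps)$ by
\[
\int_0^1\!\!\int H_{f+sg_N}\big(g_N,\ \partial_1f+s\,\partial_1g_N,\ \partial_2f+s\,\partial_2g_N\big)\,du\,ds .
\]
The terms containing a derivative of $f$ are $O(N^{-1/3})$, and the remaining term is at least $t^3-o(1)$. So we can choose $N_1,N_2,\dots$ successively, with $N_{j+1}\ge2N_j$, such that the integral over $x+g_{N_1}+\dots+g_{N_j}$ is at least $jt^3/2$. These maps are within $Ct$ of $x$ in $C^{2/3}$, uniformly in $j$. For small $t$ this contradicts boundedness.

The last assertion follows from 1) and Theorem \ref{holderfwd}.
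\end{proof}

Flat gerbes are $C^0$-continuous, so the converse of 2) holds. The exponent in 1) cannot be raised. Indeed, for $2/\alpha-2<\gamma<1$ the form $|x_3|^\gamma dx_1\wedge dx_2$ on $\R^3$ gives a $C^\alpha$-continuous TQFT, by Theorem \ref{holderfwd}. Its action is non-zero and satisfies $I(tf)=t^{2+\gamma}I(f)$, so it has no decay greater than $2+\gamma$.

\begin{Rem}
\label{recover}
Suppose that $Z$ is smooth and thin invariant, as in \cite{Pic}. In a chart, consider $I(x+g)$ with base point $x$ and with $g$ supported in the unit disc. This is a smooth function on an open subset of a Fr\'echet space \cite{KM}. It vanishes when $g$ takes values in a plane, because the contraction of $g$ is then thin. Its first two derivatives in $g$ therefore vanish at $g=0$, and Taylor's formula gives decay $3$. So Theorem \ref{holdercorr} applies. The integral of $F_k+B$ over the boundary of a coordinate box depends smoothly on the corner and the three side lengths, whence $dB$ is smooth. By (\ref{param}) the gerbe is equivalent to a smooth one. Finally, the partial gluing axiom forces the value $1$ on a constant disc with a single label, and hence $\kappa=1$. This recovers \cite[Theorem 4.6]{Pic} on isomorphism classes.
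\end{Rem}

\section{Embedded TQFT's and Lagrangians}
\label{lag}

We turn to $\alpha\ge1$, where Lagrangians other than $2$-forms appear.

\begin{Def}
A continuous TQFT has \emph{finite tension} if each point has a neighbourhood $U$, diffeomorphic to a ball, and a constant $C$ such that $|I(X)|\le C\ar(X)$ for all closed surfaces $X$ in $U$.
\end{Def}

\begin{Thm}
\label{lagfwd}
Let $Z$ be given by $(\kappa,\G,\Phi)$, with $\Phi$ of order $k$. If $\Phi$ is continuous, then $Z$ is $C^k$-continuous. Whenever $Z$ is continuous, it has finite tension.
\end{Thm}

\begin{proof}
Let $X_m\to X$ in $C^k$. The jets converge where $X$ is an immersion, and the area densities tend to zero elsewhere. The first claim follows by dominated convergence.

For the second, on a small coordinate ball we have $Z(X)=\kappa^{\chi(S)/2}\exp iW(X)$, where $W(X)=\int_X(F+\Phi)$ and $F$ is a smooth form. It suffices to show that $W$ is continuous, for then $I=W$. Let $X_m\to X$ in $C^\infty$. Using a fixed fine partition of unity, pass from $X$ to $X_m$ by modifications supported in discs so small that each changes $W$ by less than $\pi$. Each of these changes tends to zero modulo $2\pi$, and hence tends to zero.
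\end{proof}

\begin{Thm}
\label{lagcorr}
A continuous TQFT is given by a constant $\kappa$, a smooth gerbe with connection $\G$ and a Lagrangian $\Phi$ if and only if it has finite tension. If it is also $C^\alpha$-continuous, with $1\le\alpha<\infty$, then $\Phi$ can be taken of order $\lfloor\alpha\rfloor$.
\end{Thm}

For the proof we take $M$ open in $\R^n$, and a ball $U$ on which $|I|\le C\ar$. The main step is to assign an action to a single disc. A \emph{marked surface} is a closed surface $Y$ in $U$, together with finitely many disjoint closed discs in its domain on each of which $Y$ is an embedding. Let $E$ be the real vector space with basis the oriented embedded closed discs in $U$. Let $e(Y)\in E$ be the sum of the images of the marked discs, and let $\mu(Y)$ be the area of the unmarked part.

\begin{Lem}
\label{HB}
There is a linear map $\Lambda:E\to\R$ such that, for every disc $\Delta$ and every marked surface $Y$,
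\begin{equation}
|\Lambda(\Delta)|\le3C\ar(\Delta),\qquad|I(Y)-\Lambda(e(Y))|\le3C\mu(Y).
\label{Lambda}
\end{equation}
Moreover $\Lambda(\Delta)$ is continuous along smooth families of embedded discs.
\end{Lem}

\begin{proof}
Give $E$ the norm $\|\sum c_\Delta\Delta\|=\sum|c_\Delta|\ar(\Delta)$. Given marked surfaces $Y,Y'$, remove the marked discs that they have in common, counted with multiplicity. What is left is a pair of surfaces $N,N'$ with the same boundary and with total area $\|e(Y)-e(Y')\|+\mu(Y)+\mu(Y')$. Relation (\ref{exch}) lets us replace the common discs by $\bar N$, so
\[
|I(Y)-I(Y')|=|I(N\cup\bar N)-I(N'\cup\bar N)|\le3C(\ar N+\ar N').
\]
Taking disjoint unions, we deduce that
\[
\Big|\sum c_iI(Y_i)\Big|\le3C\Big(\big\|\sum c_ie(Y_i)\big\|+\sum|c_i|\,\mu(Y_i)\Big)
\]
for integers $c_i$. By homogeneity and continuity in the $c_i$, it holds for real $c_i$.

Let $E'$ be the vector space with basis the marked surfaces. Give $E\oplus E'$ the seminorm $\|e\|+\sum|c_Y|\mu(Y)$. We have shown that the functional $(e(Y),Y)\mapsto I(Y)$ is bounded by $3C$ on the span of these independent vectors. Extend it by the Hahn--Banach theorem, and let $\Lambda$ be its restriction to $E$. Evaluating the extension at $(\Delta,0)$ and at $(0,Y)$ gives (\ref{Lambda}).

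Finally let $\Delta_s\to\Delta_0$ smoothly, and let $\eta>0$. Extend $\Delta_0$ to a map $Y_0$ of a sphere into $U$, and mark $\Delta_0$ together with enough other discs that $\mu(Y_0)<\eta$. Modifying $Y_0$ near $\Delta_0$, away from the other discs, we get marked surfaces $Y_s\to Y_0$ with $e(Y_s)-e(Y_0)=\Delta_s-\Delta_0$. By (\ref{Lambda}) and the continuity of $I$, we have $\limsup|\Lambda(\Delta_s)-\Lambda(\Delta_0)|\le6C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lagcorr}]
One direction is Theorem \ref{lagfwd}. Conversely, finite tension applied to constant maps shows that $\kappa$ is constant. By Lemma \ref{patch} it suffices to represent $I$ on $U$ by a Lagrangian.

For finite $k$ and $j=(x,P,h)\in J^k$, let $\Delta_r(j)$ be the disc $\{x+p+h(p):p\in P,\ |p|\le r\}$. With $r$ running through the numbers $1/m$, put
\[
\Phi_k(j)=\limsup_{r\to0}\frac{\Lambda(\Delta_r(j))}{\ar\Delta_r(j)},\qquad
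\Phi_\infty=\limsup_{k\to\infty}\Phi_k .
\]
By Lemma \ref{HB} these are Borel functions bounded by $3C$. Take $\Phi=\Phi_{\lfloor\alpha\rfloor}$ in the $C^\alpha$-continuous case, and $\Phi=\Phi_\infty$ in general. We show that $I(X)=\int_X\Phi$ for every closed surface $X$ in $U$.

Fix a small $\eta>0$. There is $c>0$ such that $\|Y-X\|_{C^\alpha}<c$ implies that $Y$ lies in $U$ and $|I(Y)-I(X)|<\eta$. In the general case, $C^\infty$-continuity provides such an integer $\alpha\ge1$, depending on $X$ and $\eta$. Let $u$ be a point at which $X$ is an immersion, and which is a Lebesgue point of $\Phi(jX)$. In either case there is a finite $k\ge\lfloor\alpha\rfloor$ with $|\Phi_k(j_uX)-\Phi(j_uX)|<\eta$. Let $j=(x,P,h)$ be the $k$-jet of $X$ at $u$.

Near $u$ we can use the projection $p$ of $X-x$ to $P$ as a coordinate, and write $X=x+p+\tilde h(p)$. Let $Q=\{|p|\le(1+\eta)r\}$, and
\[
w(p)=\psi(p/r)\big(h(p)-\tilde h(p)\big),
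\]
where $\psi$ equals $1$ on the unit disc and is supported inside the disc of radius $1+\eta$. Then $X+w$ embeds $\{|p|\le r\}$ onto $\Delta_r(j)$, and $\|w\|_{C^\alpha}=O(r^{k+1-\alpha})\to0$. So for any $c'>0$ there are arbitrarily small $r$ such that
\begin{itemize}
\item $\|w\|_{C^\alpha}<c'$;
\item $\Lambda(\Delta_r(j))/\ar\Delta_r(j)$ and the mean of $\Phi(jX)$ over $Q$ are both within $2\eta$ of $\Phi(j_uX)$;
\item the areas of $X|_Q$ and $(X+w)|_Q$ both lie between $1$ and $1+3\eta$ times $\ar\Delta_r(j)$.
\end{itemize}
The sets $Q$ have bounded eccentricity over compact subsets of the immersion locus. By Vitali's covering theorem, finitely many disjoint ones carry all but $\eta$ of the area of $X$. Add the corresponding $w$ to $X$, obtaining $Y$, and mark the discs $\Delta_r(j)$. Since the supports are disjoint, $\|Y-X\|_{C^\alpha}$ is at most a fixed multiple of $c'$, so we may arrange that it is less than $c$. Also $\mu(Y)=O(\eta)$. Therefore
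\[
I(X)=I(Y)+O(\eta)=\Lambda(e(Y))+O(\eta)=\int_X\Phi+O(\eta),
\]
with constants depending only on $C$ and $\ar(X)$. Now let $\eta\to0$.
\end{proof}

If $(\G,\Phi)$ and $(\G',\Phi')$ give the same continuous TQFT, then Lemma \ref{null} applies locally to $\Phi-\Phi'+F_k-F'_k$. So the Lagrangian is determined up to a locally bounded $2$-form, in the sense of (\ref{trace}). We call $\Phi$ \emph{odd} if it changes sign when the orientation of the jet is reversed.

\begin{Prop}
\label{odd}
A continuous TQFT with finite tension is thin invariant if and only if its Lagrangian can be chosen odd.
\end{Prop}

\begin{proof}
Suppose that $Z$ is thin invariant, and let $\Phi^+$ be the even part of $\Phi$. The double of an embedded disc $\Delta$ is thinly homotopic to a constant map, so $2\int_\Delta\Phi^+\in2\pi\Z$. For small discs the integral is therefore zero. Hence $\Phi^+$ vanishes almost everywhere on every surface, and can be omitted.

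Conversely, thinly homotopic maps $X,Y$ have the same gerbe holonomy, and by Stokes' theorem they define the same current. Cover their immersion loci by countably many discs with embedded images $\Delta_m$, and put $\Delta'_m=\Delta_m\setminus\bigcup_{l<m}\Delta_l$. A smooth function vanishes to infinite order at density points of its zero set. So any two of the discs have the same jet, up to orientation, almost everywhere on their intersection. For odd $\Phi$ the area formula now gives $\int_X\Phi=\sum_m\int_{\Delta'_m}n_X\,\Phi(j\Delta_m)\,dA$, where $n_X$ is the signed multiplicity of $X$. The current determines $n_X$ almost everywhere, so $\int_X\Phi=\int_Y\Phi$.
\end{proof}

\begin{Rem}
The Nambu--Goto Lagrangian $\Phi=1$ gives a $C^1$-continuous TQFT which is not thin invariant. On $\R^3$, let $\Phi$ be the cube of the third component of the unit normal. This gives one which is $C^1$-continuous and thin invariant. The tetrahedron with vertices $0,te_1,te_2,te_3$ has action $-t^2/3$, whereas a gerbe with continuous connection would give $o(t^2)$. Thus gerbes alone no longer suffice at $\alpha=1$, even if thin invariance is assumed.
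\end{Rem}

We conclude this section by showing that finite tension cannot be omitted from Theorem \ref{lagcorr}.

\begin{Thm}
\label{counter}
There is a $C^1$-continuous, thin invariant TQFT on $\R^4$ which does not have finite tension, and hence is not given by any $(\kappa,\G,\Phi)$.
\end{Thm}

The idea is to construct $2$-forms which are much larger on certain surfaces of high genus than on any surface of low genus and the same area. We need the following consequence of the straightening argument of Gromov and Thurston \cite{Gro}. The genus of a disconnected surface means the sum of the genera of its components.

\begin{Lem}
\label{hyp}
Let $\Sigma$ be a closed oriented hyperbolic surface with area form $\Omega$. There is a constant $C$ such that every smooth map $h:N\to\Sigma$ of a surface satisfies
\[
\Big|\int_Nh^*\Omega\Big|\le C\big(\length(h|_{\partial N})+\genus N\big).
\]
\end{Lem}

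\begin{proof}
In the hyperbolic plane, a geodesic cone over a curve has area at most the length of the curve. Lift each boundary loop and cone it from its initial point. At a cost bounded by its length, this replaces the loop by a based geodesic loop, or caps it off if it is null-homotopic. The number of remaining boundary circles is at most the total length divided by the systole of $\Sigma$. Spheres contribute zero, and no component is a disc. Any other component, of genus $g$ with $m$ boundary circles, can be divided into at most $4g+3m$ triangles so that each boundary circle is one edge. Straightening the triangles is a homotopy relative to the boundary, after which each contributes at most $\pi$.
\end{proof}

\begin{Lem}
\label{block}
There are constants $C,c>0$ with the following property. For every large integer $K$ there are a smooth, compactly supported $2$-form $B$ on $\R^4$ and a closed surface $Y$ of positive area such that
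\[
\int Y^*B\ge cK\ar(Y),\qquad
\Big|\int X^*B\Big|\le C\big(\sqrt K\ar(X)+\genus S\big)
\]
for all closed surfaces $X:S\to\R^4$.
\end{Lem}

\begin{proof}
Write $\R^4=\C^2$, with coordinates $z=x+iy$ and $w$. All constants below are independent of $K$.

\emph{The model.} The function $q(z)=\cos x+i\cos y$ has four non-degenerate zeros on the torus $\mathbb T=\C/2\pi(\Z+i\Z)$. Hence $\Sigma=\{(z,\tau)\in\mathbb T\times\C:\tau^2=q(z)\}$ is a smooth branched double cover of $\mathbb T$, of genus $3$. Orient it by $z$ and give it a hyperbolic metric with area form $\Omega$. Note that $|\tau|<2$, and that $|\nabla_z\tau|^2=O(1/|q|)$ is integrable on $\mathbb T$.

Fix $\delta<1/2$ so small that $\{|\tau|\le2\delta\}$ consists of four discs, and a smooth map $\gamma:\Sigma\to\Sigma$ of degree one which is constant on each of them. Summing $\gamma^*\Omega$ over the two sheets gives a smooth form $\nu\,dx\wedge dy$ on $\mathbb T$, with mean value $\bar\nu>0$. Let $d(z,w)$ be the distance from $w$ to the square roots of $q(z)$. On $W=\{d<\delta\}\subset\mathbb T\times\C$ define $\varphi(z,w)=\gamma(z,\tau)$, where $\tau$ is a root within $\delta$ of $w$. The root is unique unless $|\tau|<\delta$, and then the choice does not matter. So $\varphi:W\to\Sigma$ is smooth, has bounded derivative, and is locally independent of $w$. Fix a smooth $\theta:W\to[0,1]$ with compact support, equal to $1$ where $d\le\delta/2$.

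\emph{The form.} Put $\eps=K^{-1/2}$ and $s_0=1$. We choose scales $s_1,\dots,s_K$ inductively, with irrational ratios and with $s_k\le\delta s_{k-1}/(100K)$. Consider the multivalued functions
\[
u_k(z)=\eps\sum_{j=1}^ks_j\tau_j(z),\qquad\tau_j(z)^2=q(z/s_j).
\]
The cross terms cancel when we sum over the $2^k$ choices of signs, so
\begin{equation}
\sum_{\text{signs}}\int_{|z|<3}|\nabla u_k|^2\,dx\,dy\le C2^kk\eps^2\le C2^k .
\label{energy}
\end{equation}

Suppose that $s_1,\dots,s_{k-1}$ have been chosen. Let $D_k$ be the set of $z$ in the open unit disc with $|\tau_j(z)|>1/K$ for all $j<k$. Its complement in the disc has measure $O(K^{-3})$. Over $D_k$ the $2^{k-1}$ values of $u_{k-1}$ are at least $\eps s_{k-1}/K$ apart, as one sees from the first sign at which two of them differ. Let $\Gamma_k$ be their graph over $D_k$. By (\ref{energy}) and Chebyshev's inequality there is a smooth, compactly supported $\eta_k:\Gamma_k\to[0,1]$ with
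\[
\int_{\Gamma_k}\eta_k\,dx\,dy\ge2^{k-1},\qquad|\nabla u_{k-1}|\le C\ \text{ on the support of }\eta_k .
\]
Let $V_k$ be the set of points at vertical distance less than $\eps s_{k-1}/(3K)$ from $\Gamma_k$. Using the nearest sheet, regard $u_{k-1}$ and $\eta_k$ as single-valued functions on $V_k$. Now choose $s_k$ so small that, in addition,
\begin{equation}
s_k|\nabla\eta_k|\le1/K,\qquad\int_{\Gamma_k}\eta_k\,\nu(z/s_k)\,dx\,dy\ge2^{k-2}\bar\nu .
\label{sk}
\end{equation}
The second condition can be met because $\nu(z/s)$ tends weakly to $\bar\nu$ as $s\to0$. On $V_k$ put
\[
\sigma_k(z,w)=\Big(\frac z{s_k},\frac{w-u_{k-1}}{\eps s_k}\Big),\qquad
G_k=\eta_k\cdot(\theta\circ\sigma_k),\qquad
B_k=s_k^2\,G_k\,(\varphi\circ\sigma_k)^*\Omega .
\]
These forms have compact support in $V_k$ and extend by zero. Let $B=\sum_{k=1}^KB_k$. It is supported in $\{|z|<1,\ |w|<1/2\}$.

\emph{The upper bound.} Apply Lemma \ref{hyp} to $\varphi\circ\sigma_k\circ X$ on the subsurfaces $\{G_k\circ X\ge t\}$, for regular values $t\in(0,1)$, and integrate over $t$. Since $\varphi$ is locally independent of $w$, the derivative of $\varphi\circ\sigma_k$ is $O(1/s_k)$. The coarea formula gives
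\[
\Big|\int X^*B_k\Big|\le C\int s_k|\nabla G_k|(X)\,dA+Cs_k^2\genus S .
\]
Let $E_k$ be the set where $\eta_k\neq0$ and $\nabla(\theta\circ\sigma_k)\neq0$. Then $s_k|\nabla G_k|\le1/K+(C/\eps)\,1_{E_k}$. We claim that the sets $E_k$ are disjoint. On $E_k$, the distance from $w$ to the values of $u_k(z)$ lies between $\delta\eps s_k/2$ and $\delta\eps s_k$. On $E_l$ with $l>k$, the same distance is at most $\delta\eps s_l+2\eps\sum_{j>k}s_j\le5\eps s_{k+1}<\delta\eps s_k/2$. This proves the claim. Summing over $k$ gives the upper bound.

\emph{The lower bound.} Choose $R\in(2,3)$ such that no $\tau_k$ vanishes on $|z|=R$, and let
\[
N=\{(z,\tau_1,\dots,\tau_K):|z|\le R,\ \tau_k^2=q(z/s_k)\}.
\]
The ratios of the scales are irrational, so at most one $\tau_k$ vanishes at any point. Thus $N$ is a smooth surface, which we orient by $z$. Let $\zeta(z)$ be a cutoff equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Let $Y$ be the double of $N$, mapped by $(z,\zeta u_K)$ on $N$ and by $(z,\zeta)$ on $\bar N$. The graph of a function $u$ has area density at most $1+|\nabla u|^2$, so (\ref{energy}) gives $\ar(Y)\le C2^K$.

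The half $\bar N$ misses the support of $B$. On $N$, over $D_k$, the second coordinate of $\sigma_k\circ Y$ is within $4s_{k+1}/s_k<\delta/2$ of $\tau_k$ (read $s_{K+1}=0$). There we have $G_k\circ Y=\eta_k(z,u_{k-1})$ and $\varphi\circ\sigma_k\circ Y=\gamma(z/s_k,\tau_k)$. By (\ref{sk}),
\[
\int Y^*B_k=2^{K-k}\int_{\Gamma_k}\eta_k\,\nu(z/s_k)\,dx\,dy\ge2^{K-2}\bar\nu .
\]
Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Divide the forms of Lemma \ref{block} by $C\sqrt K$. Taking $K$ large, we get forms $B^{(m)}$ and surfaces $Y_m$ with
\[
\int Y_m^*B^{(m)}\ge4^m\ar(Y_m)>0,\qquad\Big|\int X^*B^{(m)}\Big|\le\ar(X)+\genus S .
\]
Both inequalities persist if we shrink $\R^4$ by a factor $t\le1$ and multiply the form by $t^2$. So we may assume that $Y_m$ lies within $1/m$ of the origin. For each closed $S$, the series
\[
W(X)=\sum_{m\ge1}2^{-m}\int X^*B^{(m)}
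\]
converges uniformly on sets of bounded area. Hence $W$ is $C^1$-continuous and thin invariant, and it vanishes on constant maps.

For a surface with boundary, let $\hat X$ be the closed surface obtained by coning each boundary loop to the origin. Put $Z'=1$ and $Z(X,T)=\exp iW(\hat X)$. The cones cancel under gluing, so this is a TQFT, and its action is $I=W$. To make the action large we must allow for the other terms of the series, so we pass to a subsequence and argue as follows. Replace the coefficients $2^{-m}$ by an arbitrary summable sequence $a=(a_m)$, and call the resulting action $W_a$. All that has been said applies to $W_a$. If every $W_a$ had finite tension, the bounded linear functionals $a\mapsto W_a(Y_m)/\ar(Y_m)$ on $\ell^1$ would be pointwise bounded. Their norms are at least $4^m$, which contradicts the uniform boundedness principle. So some $W_a$ gives the required TQFT, and by Theorem \ref{lagfwd} it is not of the form (\ref{model}).
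\end{proof}

\section{Comments}
\label{comm}

The correspondence in \cite{Pic} holds for the local data themselves, whereas ours are stated for isomorphism classes. This is unavoidable under our hypotheses. They involve only closed surfaces, so they are preserved by isomorphisms $u(\ell,T)$ with no regularity at all. For the same reason our results apply to any other formalism in which the values on closed surfaces are multiplicative, diffeomorphism invariant and satisfy (\ref{exch}).

The theory of Theorem \ref{counter} satisfies $|I(f)|\le C\ar(f)$ on all spheres, so it has decay $2$. Hence Theorem \ref{holdercorr} has no analogue for $\beta=0$ with bounded connections, or even with bounded Lagrangians. For $\beta>0$ small spheres control all surfaces, while at $\beta=0$ one has to test surfaces of unbounded genus.

Some questions remain. Theorems \ref{holderfwd} and \ref{scale} match the critical exponents, but they do not say which $C^\beta$ connections are $C^\alpha$-continuous at $\alpha=2/(2+\beta)$ itself. We do not know whether $C^1$-continuity implies finite tension when $M$ has dimension $3$. Finally, we have not classified the continuous theories of infinite tension. By Theorem \ref{counter}, any description of them must go beyond gerbes and locally bounded Lagrangians.

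\end{document}
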